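\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{que}[equation]{Question}

\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\DeclareMathOperator{\Jac}{Jac}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}


\title{Supersingular curves with one node and gaps between supersingular genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. It is not known whether there is a smooth supersingular curve of every genus in characteristic $p$. We show that for large genus one node is enough. There is an absolute constant $C$ such that every $g \geq p^C$ is the genus of a supersingular stable curve over $\FF_p$ with exactly one node, and is also the dimension of a supersingular Prym variety of an \'etale double cover of smooth curves. For smooth curves, we show that the gaps between supersingular genera up to $x$ are at most $(\log x)^{O(\log\log\log x)}$. The curves we use are quotients of Fermat curves by groups of diagonal automorphisms, and we determine exactly which such quotients are supersingular.
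\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. A curve in characteristic $p$ is \emph{supersingular} if every slope of the Newton polygon of its Jacobian is $1/2$. Call a positive integer \emph{semiprimitive} if it divides $p^{\nu}+1$ for some $\nu \geq 1$. The classical examples of supersingular curves are the Fermat curves
\[
\mathcal{F}_d: \quad x_0^d + x_1^d + x_2^d = 0
\]
of semiprimitive degree $d$, together with their quotients \cite{SK79}. For instance, $y^2 = x^e+1$ is a supersingular curve of genus $(e-1)/2$ whenever $p$ and $e$ are odd and $e$ is semiprimitive. These hyperelliptic curves reach only a thin set of genera. The following question goes back to van der Geer and van der Vlugt; see \cite{Pri19} for a survey.

\begin{que} \label{main question}
Given $p$ and $g$, is there a smooth supersingular curve of genus $g$ in characteristic $p$?
\end{que}

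The answer is yes for $p = 2$ \cite{GV95}. For odd $p$ it is yes when $g \leq 4$, the last case being due to Kudo, Harashita and Senda \cite{KHS20}. Ray has recently treated $g = 5$ and $6$; see the introduction of \cite{Five}. For fixed odd $p$, infinite families of genera come from Artin--Schreier curves \cite{KP19} and from quotients of Hermitian curves \cite{GSX00}. Supersingular abelian covers of the line with three branch points are studied in \cite{Aok08, LMPT19, Sch26}.

We do not answer Question~\ref{main question}. We prove two results which apply to every odd $p$ and to all large genera, with no exceptional set. The first answers the question for large $g$ if a single node is allowed, and answers its analogue for Prym varieties in the same range.

\begin{thm} \label{main theorem 1}
There is an absolute constant $C$ with the following property. Let $p$ be an odd prime and let $g \geq p^C$. Then there are two smooth supersingular hyperelliptic curves over $\FF_p$ whose genera add up to $g$. Moreover:
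\begin{enumerate}
\item there is a supersingular stable curve of compact type and genus $g$ over $\FF_p$ with exactly one node;
\item there is an \'etale double cover of smooth curves over $\overline{\FF}_p$ whose Prym variety is supersingular of dimension $g$.
\end{enumerate}
\end{thm}

The second result says that every large integer is very close to the genus of a smooth supersingular curve.

\begin{thm} \label{main theorem 2}
Let $p$ be an odd prime, and put $H(x) := (\log x)^{500 \log\log\log x}$. For all sufficiently large $x$ there is a positive integer $M \leq H(x)$ such that every positive integer $Mn \leq x$ with $p \nmid n$ is the genus of a smooth supersingular curve over $\FF_p$. In particular, the interval $[x - 2H(x), x]$ contains such a genus.
\end{thm}

\begin{rmk}
Using only the curves $y^2 = x^{\ell}+1$ with $\ell$ prime, Theorem~\ref{main theorem 1} would be a binary Goldbach problem. Theorem~\ref{main theorem 2} would ask for primes in intervals far shorter than the Riemann hypothesis provides. We know of no bound in the literature for the gaps between supersingular genera which is better than a fixed power of $x$.
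\end{rmk}

We avoid these difficulties by using supersingular quotients of Fermat curves which are not themselves supersingular.

\begin{defn} \label{CA def}
By a \emph{triple} we mean an element $\alpha = (\alpha_0,\alpha_1,\alpha_2) \in (\QQ/\ZZ)^3$ of order prime to $p$ with $\alpha_0+\alpha_1+\alpha_2 = 0$. For $d$ prime to $p$, the triples killed by $d$ form the character group of $\mu_d^3/\mu_d$, which acts diagonally on $\mathcal{F}_d$. If $A$ is a finite group of triples of exponent $d$, let $C_A$ be the quotient of $\mathcal{F}_d$ by the annihilator of $A$.
\end{defn}

The curve $C_A$ is defined over $\FF_p$. If $A$ is generated by $(a,b,c)/d$, then $C_A$ is geometrically the smooth model of $y^d = x^a(1-x)^b$. The next theorem extends the criterion of Shioda and Katsura from $\mathcal{F}_d$ to all the curves $C_A$.

\begin{thm} \label{classification}
Let $p$ be any prime and let $A$ be a finite group of triples of exponent $d$. Then $C_A$ is supersingular if and only if one of the following holds:
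\begin{enumerate}
\item $d$ is semiprimitive;
\item after a permutation of the coordinates, $A$ is generated by $(1, Q-1, -Q)/d$, where $Q$ is a power of $p$ and $d/\gcd(d,Q-1)$ is semiprimitive.
\end{enumerate}
\end{thm}

\begin{rmk}
The new part of Theorem~\ref{classification} is that there are no other cases. The triples in (2) occur in Aoki's work on pure Jacobi sums \cite{Aok08}. The hyperelliptic curves among them with $Q = p$ were studied by Valentini \cite{Val95}.
\end{rmk}

\begin{eg}
Take $p = 3$, $d = 35$ and $Q = 81$. Then $d/\gcd(d,Q-1) = 7$ divides $3^3+1$, so the genus~$15$ curve $y^{35} = x(1-x)^{10}$ is supersingular. The curve $\mathcal{F}_{35}$ is not.
\end{eg}

\begin{eg}
Take $p = 3$ and $g = 2027$. We have $4048 = 16 \cdot 11 \cdot 23$, and $(3^{220}-1)/4048$ is an odd integer. By Corollary~\ref{the family} below, $y^2 = x(x^{4048}-1)$ is supersingular of genus $2024$. Joining it to $y^2 = x^7+1$ gives a supersingular stable curve of genus $2027$ with one node.
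\end{eg}

Case (2) of Theorem~\ref{classification} yields the genus $(e-1)n/2$, where $e$ is semiprimitive and $n$ is constrained only through the order of $p$ modulo $n$. For Theorem~\ref{main theorem 1} we take $e = 2$. The constraint then holds for nearly all multiples of a large power of $2$ which are prime to $p$, and so one prime in an arithmetic progression is enough to reach $g$. For Theorem~\ref{main theorem 2} we construct $M$ with so many divisors of the form $e-1$ that no $n \leq x$ can violate the constraint for all of them.

\subsection*{Notation and conventions} Curves are smooth, projective and geometrically connected unless they are called stable. The Jacobian of a stable curve of compact type is the product of the Jacobians of its components. The letters $\ell$ and $r$ denote primes, and $v_2$ is the $2$-adic valuation.

\section{Slopes on the Fermat curve} \label{slope section}

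In this section we turn supersingularity of $C_A$ into a condition on the orbits of multiplication by~$p$.

\begin{defn}
For $x \in \QQ/\ZZ$ of order prime to $p$, write $[x] := \{p^j x : j \geq 0\}$. We say $x$ is \emph{symmetric} if $-x \in [x]$; equivalently, if the order of $x$ is semiprimitive. A triple is \emph{balanced} if either all its entries are symmetric, or exactly two entries $x,y$ are not symmetric and $[y] = [-x]$. In the second case we call $x$ and $y$ \emph{partners}.
\end{defn}

Thus $\alpha$ is balanced exactly when negation preserves the multiset $\{[\alpha_0],[\alpha_1],[\alpha_2]\}$. Partners have the same order, and multiples of a balanced triple are balanced.

Let $B$ be the function of period $1$ with $B(0) = 0$ and $B(x) = x - \frac12$ for $0 < x < 1$. Let $f$ be the order of $p$ modulo $d$, and for a triple $\alpha$ killed by $d$ put
\[
s(\alpha) := \frac{1}{f}\sum_{j=0}^{f-1} \sum_{i=0}^{2} B(p^j \alpha_i).
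\]
We use the following classical facts (see \cite{Wei49} and \cite{SK79}). The first cohomology of $\mathcal{F}_d$ is a sum of one-dimensional eigenspaces for $\mu_d^3/\mu_d$, one for each $\alpha$ with no zero entry. The Frobenius of $\FF_{p^f}$ acts on each by a Jacobi sum, up to sign. By Stickelberger's theorem, with a suitable identification of roots of unity, its slope is $\frac12 + s(\alpha)$.

It follows that the genus of $C_A$ is half the number of elements of $A$ with no zero entry. A triple with a zero entry has $s(\alpha) = 0$, because $B$ is odd. Hence $C_A$ is supersingular if and only if $s$ vanishes on $A$.

\begin{prop} \label{orbit criterion}
The curve $C_A$ is supersingular if and only if every element of $A$ is balanced.
\end{prop}

\begin{proof}
A triple $\alpha$ is balanced if and only if the multiset of the $3f$ elements $p^j\alpha_i$ is stable under negation. In that case $s(\alpha) = 0$, which proves one direction.

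For the converse we use the non-vanishing of Dirichlet $L$-values, as in \cite{KR78}. Assume $s$ vanishes on $A$, fix $\alpha \in A$, and put
\[
c(n) := \sum_{j=0}^{f-1} \sum_{i=0}^{2} \sin(2\pi n p^j \alpha_i).
\]
By Fourier inversion it suffices to show that $c$ is identically zero. We have $B(x) = -\frac{1}{\pi}\sum_{n \geq 1} \sin(2\pi n x)/n$ for all real $x$, and $s(k\alpha) = 0$ for all integers $k$. Therefore
\begin{equation} \label{vanishing series}
\sum_{n \geq 1} \frac{c(kn)}{n} = 0 \quad \text{for all } k \in \ZZ.
\end{equation}
Suppose $c \neq 0$, and let $\delta$ be the largest value of $\gcd(k,d)$ with $c(k) \neq 0$. The function $u \mapsto c(\delta u)$ is odd, has period $d/\delta$, and is supported on the units modulo $d/\delta$. So it equals $\sum_{\chi} c_{\chi}\chi(u)$, the sum being over the odd Dirichlet characters modulo $d/\delta$. Taking $k = \delta u$ in (\ref{vanishing series}) gives $\sum_{\chi} c_{\chi} L(1,\chi)\chi(u) = 0$ for all $u$. Since $L(1,\chi) \neq 0$, every $c_{\chi}$ is zero, a contradiction.
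\end{proof}

If $d > 2$ is semiprimitive, the exponents $\nu$ with $d \mid p^{\nu}+1$ are the odd multiples of the least one. We may therefore define $\kappa(d) := v_2(\nu)$.

\begin{lem} \label{semiprimitive lemma}
All integers in this lemma are prime to $p$.
\begin{enumerate}
\item If $r$ is odd, then $r^a$ is semiprimitive if and only if $r$ is, and then $\kappa(r^a) = \kappa(r)$.
\item If $a \geq 2$, then $2^a$ is semiprimitive if and only if $p \equiv -1 \bmod 2^a$, and then $\kappa(2^a) = 0$.
\item An integer is semiprimitive if and only if its prime power divisors greater than $2$ are all semiprimitive and have the same value of $\kappa$.
\item A triple with three symmetric entries has semiprimitive order.
\end{enumerate}
\end{lem}

\begin{proof}
If $r \mid p^{\nu}+1$, then $r^a \mid p^{\nu r^{a-1}}+1$; this gives (1). If $4 \mid p^{\nu}+1$, then $\nu$ is odd and so is $(p^{\nu}+1)/(p+1)$; this gives (2). Part (3) holds because finitely many integers have a common odd multiple exactly when they have the same $2$-adic valuation.

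For (4), the entries sum to zero, so each prime power dividing the order of the triple divides the orders of at least two entries. Any two such prime powers therefore divide the order of a single entry, and (3) applies.
\end{proof}

\section{Proof of Theorem~\ref{classification}}

\begin{lem} \label{noncyclic lemma}
If $A$ is not cyclic and all its elements are balanced, then its exponent $d$ is semiprimitive.
\end{lem}

\begin{proof}
Because $A$ is not cyclic, it contains all triples killed by some prime $r$. Write $d = r^a d'$ with $r \nmid d'$, and choose $\beta \in A$ of order $d'$. Fix $i$, and add to $\beta$ a non-zero triple killed by $r$ whose $i$-th entry is zero. In the sum, only the $i$-th entry has order prime to $r$. It has no partner, so $\beta_i$ is symmetric. By Lemma~\ref{semiprimitive lemma}(4), $d'$ is semiprimitive.

Assume first that $r$ is odd. The triple $\gamma := (1,1,-2)/r$ is balanced and has two equal entries, so $r$ is semiprimitive. It remains to rule out a divisor $w$ of $d'$, equal to $4$ or an odd prime, with $\kappa(w) \neq \kappa(r)$. If there is one, then no element of order $wr$ is symmetric. Take $\beta \in A$ of order $w$; we may assume $\beta_0$ and $\beta_1$ have order $w$. The first entry of $\beta + (1,0,-1)/r$ has order $wr$, and only the last entry can be its partner. So $\beta_2$ has order $w$ as well. Now all three entries of $\beta+\gamma$ have order $wr$, which is impossible for a balanced triple.

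Assume next that $r = 2$. If $a = 1$ we are done. Otherwise let $2 \leq b \leq a$, let $w$ be $1$ or a prime factor of $d'$, and suppose $2^b w$ is not semiprimitive. Choose $\gamma, \beta \in A$ of orders $2^b$ and $w$. Exactly two entries of $\gamma$ have order $2^b$. We may number the coordinates so that these are $\gamma_0$ and $\gamma_1$, and so that $\beta_0$ has order $w$. In each of the triples
\[
\beta+\gamma \quad \text{and} \quad \beta+\gamma+(0,1,1)/2,
\]
the first entry is not symmetric, and only the middle entry can be its partner. Hence $y := \beta_1+\gamma_1$ has order $2^b w$ and $y + \frac12 \in [y]$. This means that some power $Q$ of $p$ satisfies
\begin{equation} \label{two-adic condition}
Q \equiv 1 \bmod w, \qquad Q \equiv 1 + 2^{b-1} \bmod 2^b.
\end{equation}

If $2^a$ is not semiprimitive, take $w = 1$ and take $b$ minimal with $p \not\equiv -1 \bmod 2^b$. Every power of $p$ is then $1$ or $-1+2^{b-1}$ modulo $2^b$, contradicting (\ref{two-adic condition}). So $2^a$ is semiprimitive. Now take $b = 2$ and $w$ prime. Then (\ref{two-adic condition}) gives an odd power of $p$ which is $1$ modulo $w$, whereas $p$ has even order modulo the semiprimitive prime $w$. So $4w$ is semiprimitive for each prime $w \mid d'$, and Lemma~\ref{semiprimitive lemma} finishes the proof.
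\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
In both cases (1) and (2), every element of $A$ is balanced, so $C_A$ is supersingular by Proposition~\ref{orbit criterion}.

Conversely, assume $C_A$ is supersingular and $d$ is not semiprimitive. By Proposition~\ref{orbit criterion} and Lemma~\ref{noncyclic lemma}, $A$ is generated by one balanced triple $\alpha$. By Lemma~\ref{semiprimitive lemma}(4), two of its entries are partners. Say $\alpha_2 = -Q\alpha_0$, with $Q$ a power of $p$. Then $\alpha_1 = (Q-1)\alpha_0$ is symmetric and $\alpha_0$ has order $d$. Changing the generator so that $\alpha_0 = 1/d$, we are in case (2).
\end{proof}

\section{A family of cyclic covers}

The following is the form in which we will use Theorem~\ref{classification}.

\begin{cor} \label{the family}
Let $e$ be semiprimitive and let $n \geq 1$ be prime to $p$. Assume there is a power $Q$ of $p$ such that $n \mid Q-1$ and $(Q-1)/n$ is prime to $e$. Let $A$ be generated by $(1,Q-1,-Q)/(en)$. Then $C_A$ is a supersingular curve over $\FF_p$ of genus $(e-1)n/2$.
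\end{cor}

\begin{proof}
We have $\gcd(en,Q-1) = n$, so case (2) of Theorem~\ref{classification} holds. The $k$-th multiple of the generator has no zero entry exactly when $e \nmid k$. There are $en-n$ such classes $k$ modulo $en$.
\end{proof}

From now on $p$ is odd. For $h$ and $e$ prime to $p$, with $e$ odd, consider the curves
\[
X_h: \quad y^2 = x(x^{2h}-1), \qquad\qquad X'_e: \quad y^2 = x^e+1
\]
over $\FF_p$, of genus $h$ and $(e-1)/2$. On $X_h$ we have $y^{4h} = u(u-1)^{2h}$ with $u = x^{2h}$, and on $X'_e$ we have $x^e = (y-1)(y+1)$. So these curves are geometrically the curves $C_A$ for the groups generated by
\[
(1,2h,-2h-1)/(4h) \quad \text{and} \quad (1,1,-2)/e.
\]
In particular, $X_h$ is supersingular if $4h$ is semiprimitive, and $X'_e$ is supersingular if $e$ is semiprimitive. Corollary~\ref{the family} gives many more values of $h$.

\begin{lem} \label{hyperelliptic lemma}
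Put $t := v_2(p^2-1)$ and let $R \geq 2$ be a power of $2$. Assume $h$ is divisible by $2^t R$, is prime to $p$, and has no prime factor congruent to $1$ modulo $R$. Then $X_h$ is supersingular.
\end{lem}

\begin{proof}
Let $k_0$ be the order of $p^2$ modulo the odd part of $h$. The condition on prime factors gives $R \nmid k_0$, so $v_2(k_0) \leq v_2(2h) - t$. Choose a multiple $k$ of $k_0$ with $v_2(k) = v_2(2h)-t$, and put $Q := p^{2k}$. Then $v_2(Q-1) = t + v_2(k) = v_2(2h)$. Thus $(Q-1)/(2h)$ is an odd integer, and $Q \equiv 2h+1 \bmod 4h$. Now apply Corollary~\ref{the family} with $e = 2$ and $n = 2h$.
\end{proof}

\section{Proof of Theorem~\ref{main theorem 1}}

One of our two curves will come from Lemma~\ref{hyperelliptic lemma}. The other must then have its genus in a prescribed class modulo a power of $2$.

\begin{lem} \label{progression lemma}
Let $g$ be an integer and let $N \geq 2$ be a power of $2$. There is a reduced class $b$ modulo $2pN$ and an increasing linear function $\gamma$ such that, for every prime $\ell > 7$ in this class,
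\begin{enumerate}
\item $\gamma(\ell)$ is the genus of a supersingular curve of the form $X_h$ or $X'_e$, and $2 \leq \gamma(\ell) \leq 7\ell$;
\item $g - \gamma(\ell)$ is divisible by $N$ and prime to $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume $p \geq 5$. We take $\gamma(\ell) = (\ell-1)/2$ and require $\ell \equiv 2g+1 \bmod 2N$. This fixes $\ell$ modulo~$4$. By quadratic reciprocity, $(\frac{p}{\ell}) = -1$ then holds for $(p-1)/2 \geq 2$ classes of $\ell$ modulo $p$. We choose one of them other than $2g+1$. Since $\ell \mid p^{(\ell-1)/2}+1$, the curve $X'_{\ell}$ is supersingular.

If $p = 3$ and $6 \mid g$, the same choice works with $\ell \equiv 2 \bmod 3$. Indeed, $\ell \equiv 5 \bmod 12$ gives $(\frac{3}{\ell}) = -1$ and $\gamma(\ell) \equiv 2 \bmod 3$.

Finally assume $p = 3$ and $6 \nmid g$. For a prime $\ell \equiv 7 \bmod 12$ with $\ell > 7$, the number $28\ell$ divides $3^{3(\ell-1)/2}+1$. Put $e = \ell$ or $e = 7\ell$. Then $4e$ is semiprimitive and $e \equiv 1 \bmod 3$. By choosing between the two forms and choosing the class of $\ell$, we can place $e$ in any odd class modulo $2N$. If $3 \nmid g$, we take $e \equiv 2g+1 \bmod 2N$ and use $X'_e$, whose genus is divisible by $3$. If $g \equiv 3 \bmod 6$, we take $e \equiv g \bmod 2N$ and use $X_e$, whose genus is $1$ modulo $3$.
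\end{proof}

We need Linnik's theorem in the following quantitative form \cite[Corollary~18.8]{IK04}. There are absolute constants $c_1, c_2 > 0$ such that for $m \geq 2$ and $y \geq m^{c_2}$, every reduced class modulo $m$ contains at least $c_1 y/(m^{3/2}\log y)$ primes up to $y$.

\begin{proof}[Proof of Theorem~\ref{main theorem 1}]
All implied constants in this proof are absolute. Let $R$ be the power of $2$ with
\[
p^9(\log g)^6 \leq R < 2p^9(\log g)^6,
\]
and apply Lemma~\ref{progression lemma} with $N = 2^t R$. The modulus $m := 2pN$ satisfies $m \leq 2p^3R \leq 4p^{12}(\log g)^6$. If $C$ is large and $g \geq p^C$, then $g/14 \geq m^{c_2}$, and the number of primes $\ell \equiv b \bmod m$ with $7 < \ell \leq g/14$ is
\begin{equation} \label{good count}
\gg \frac{g}{p^{9/2}R^{3/2}\log g}.
\end{equation}
These primes give distinct integers $h = g - \gamma(\ell)$ in $[g/2, g]$, each divisible by $N$ and prime to $p$.

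The number of multiples of $N$ up to $g$ which have a prime factor congruent to $1$ modulo $R$ is at most
\begin{equation} \label{bad count}
\sum_{1 \leq j \leq g} \frac{g}{N(jR+1)} \ll \frac{g \log g}{R^2}.
\end{equation}
The bound in (\ref{good count}), divided by the bound in (\ref{bad count}), is $R^{1/2}/(p^{9/2}(\log g)^2) \geq \log g$. So if $C$ is large, one of our integers $h$ has no such prime factor. By Lemma~\ref{hyperelliptic lemma}, $C_1 := X_h$ is supersingular. Let $C_2$ be the curve of genus $g-h$ given by Lemma~\ref{progression lemma}. These are the two hyperelliptic curves we wanted.

Each $C_i$ has a rational point at infinity. Identifying these two points proves (1).

For (2) we use Mumford's description of hyperelliptic Prym varieties \cite[\S7]{Mum74}. After applying automorphisms of $\PP^1$ over $\overline{\FF}_p$, we can write $C_i$ as $y_i^2 = f_i(x)$, with $f_1$ and $f_2$ squarefree, coprime and of even degree. The curve $y^2 = f_1(x)f_2(x)$ has genus $g+1$. The fiber product $C_1 \times_{\PP^1} C_2$ is an \'etale double cover of it, with Prym variety $\Jac C_1 \times \Jac C_2$.
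\end{proof}

\section{Semiprimitive integers in many progressions} \label{many progressions section}

In this section $p$ is fixed and $K$ is an integer which is sufficiently large in terms of $p$. Put
\[
Z := K^4, \qquad Y := \lfloor \exp(100 \log K \log\log K) \rfloor.
\]
Note that $\log\log Y \sim \log\log K$. Our goal is the following.

\begin{prop} \label{key prop}
There are positive integers $L \leq Y^{1/2}$ and $m \leq 8Y^3$, with $p \nmid L$, which have the following property. For every $k \geq 1$ with at most $K$ distinct prime factors, there is a divisor $D$ of $L$ such that $Dm+1$ is semiprimitive and prime to $p^k-1$.
\end{prop}

Prachar \cite{Pra55}, and later Adleman, Pomerance and Rumely \cite{APR83}, used the pigeonhole principle to find $m$ for which many of the numbers $Dm+1$ are prime. We follow their method, but prime values are of no use here, because every prime $Dm+1 \neq p$ divides $p^{Lm}-1$. We use products of three primes instead, and we must arrange that the orders of $p$ modulo these primes involve many different prime factors.

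\begin{defn}
Let $\cL$ be the set of primes $\ell \in (Y,2Y]$ such that $\ell \equiv 3 \bmod 4$, $(\frac{p}{\ell}) = -1$, and the order of $p$ modulo $\ell$ has a prime factor greater than $Z$. For $\ell \in \cL$, let $r(\ell)$ be the largest prime factor of this order.
\end{defn}

Each $\ell \in \cL$ divides $p^{(\ell-1)/2}+1$, so it is semiprimitive with $\kappa(\ell) = 0$. By Lemma~\ref{semiprimitive lemma}, every product of elements of $\cL$ is semiprimitive.

\begin{lem} \label{size of L}
We have $|\cL| \geq Y/(\log Y)^2$.
\end{lem}

\begin{proof}
The first two conditions are congruences modulo $4p$, and they hold for $(1+o(1))Y/(4\log Y)$ primes in $(Y,2Y]$. We bound the number of these primes for which the order $k$ of $p$ has no prime factor greater than $Z$.

Those with $k \leq Y^{1/3}$ divide $\prod_{k \leq Y^{1/3}}(p^k-1)$, so there are $O_p(Y^{2/3})$ of them. Each larger $k$ accounts for at most $2Y/k$ primes, because $k \mid \ell-1$. With $\sigma := 1/\log Z$, the sum of $1/k$ over these larger $k$ is at most
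\[
Y^{-\sigma/3}\prod_{r \leq Z}\left(1-r^{\sigma-1}\right)^{-1} \ll Y^{-\sigma/3}\log Z \ll (\log K)^{-7}.
\]
Here we used $r^{\sigma} = 1+O(\sigma\log r)$ and Mertens' estimates. Since $\log Y \leq (\log K)^2$, we have discarded only $o(Y/\log Y)$ primes.
\end{proof}

We have no control over $\cL$ in an arbitrary arithmetic progression. Following Alford, Granville and Pomerance \cite{AGP94}, we choose our moduli so as to avoid the few troublesome conductors.

\begin{lem} \label{choice of moduli}
There is an integer $L \leq Y^{1/2}$, prime to $p$ and with at least $K^3$ divisors, such that for every $D \mid L$,
\[
\#\left\{(\ell_1,\ell_2,\ell_3) \in \cL^3 : \ell_1\ell_2\ell_3 \equiv 1 \bmod D\right\} \geq \frac{|\cL|^3}{2D}.
\]
\end{lem}

\begin{proof}
For a Dirichlet character $\chi$, put $S(\chi) := \sum_{\ell \in \cL}\chi(\ell)$. By the large sieve \cite[Theorem~7.13]{IK04}, the sum of $|S(\chi)|^2$ over the primitive characters of conductor at most $Y^{1/2}$ is at most $2Y|\cL|$. Call such a character \emph{bad} if it is non-trivial and $|S(\chi)| > |\cL|^2/(4Y)$. By Lemma~\ref{size of L}, the number of bad characters is at most
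\[
32Y^3/|\cL|^3 \leq 32(\log Y)^6.
\]

Discard $p$, and discard one prime factor of the conductor of each bad character. Let $L$ be the product of the $\lceil 3\log K/\log 2\rceil$ smallest remaining primes. There are at most $5\log K$ of these, and each is less than $(\log Y)^7$. Hence $\log L \leq 35\log K\log\log Y \leq \frac12\log Y$.

Let $D \mid L$. The elements of $\cL$ are prime to $D$, and no character modulo $D$ is induced by a bad one. So $|S(\chi)| \leq |\cL|^2/(4Y)$ for every non-principal $\chi$ modulo $D$. By orthogonality,
\[
\sum_{\chi \bmod D}|S(\chi)|^2 \leq D\,|\cL|\,(Y/D+1) \leq 2Y|\cL|.
\]
The number we are counting is therefore
\[
\frac{1}{\varphi(D)}\sum_{\chi \bmod D}S(\chi)^3 \geq \frac{1}{\varphi(D)}\left(|\cL|^3 - \frac{|\cL|^2}{4Y}\cdot 2Y|\cL|\right) \geq \frac{|\cL|^3}{2D}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key prop}]
Take $L$ as in Lemma~\ref{choice of moduli}. Its divisors meet at most $K$ dyadic intervals. So there is a set $\cD$ of exactly $K^2$ divisors of $L$ lying in one interval $[\Delta,2\Delta)$, where $1 \leq \Delta \leq L$. Put $U := 8Y^3/\Delta$, and note that $U \geq Y^2$. For $1 \leq m \leq U$, define
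\[
\cD_m := \{D \in \cD : Dm+1 \text{ is a product of three elements of } \cL\}.
\]
Each such product comes from at most six ordered choices of factors. Lemmas~\ref{size of L} and \ref{choice of moduli} give
\begin{equation} \label{first moment}
\sum_{m \leq U}|\cD_m| \geq K^2 \cdot \frac{|\cL|^3}{24\Delta} \geq \frac{K^2 U}{192(\log Y)^6}.
\end{equation}

Say that a prime $r$ \emph{blocks} $D \in \cD_m$ if $r = r(\ell)$ for some prime factor $\ell$ of $Dm+1$. Let $N(m,r)$ be the number of elements of $\cD_m$ blocked by $r$. We claim that
\begin{equation} \label{second moment}
\sum_{m \leq U}\sum_{r} N(m,r)\big(N(m,r)-1\big) \leq 4U.
\end{equation}
The left side is at most the number of tuples $(m,D,D',\ell,\ell')$, with $D \neq D'$ in $\cD$ and $\ell,\ell' \in \cL$, such that
\[
r(\ell) = r(\ell'), \qquad \ell \mid Dm+1, \qquad \ell' \mid D'm+1.
\]
We must have $\ell \neq \ell'$, since otherwise $\ell$ would divide $D-D'$, and $0 < |D-D'| < Y$. There are at most $K^4$ choices for $(D,D')$ and at most $Y$ choices for $\ell$. Because $\ell' \equiv 1 \bmod r(\ell)$, there are then at most $Y/Z+1 \leq 2Y/Z$ choices for $\ell'$. Finally $m$ is determined modulo $\ell\ell'$, which leaves at most $U/Y^2+1 \leq 2U/Y^2$ choices. The product of these bounds is $4K^4U/Z = 4U$, proving (\ref{second moment}).

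Suppose that for every $m \leq U$ there were a set of at most $K$ primes which together block all of $\cD_m$. Since $N \leq 1+N(N-1)$ for every integer $N$, we would have
\[
|\cD_m| \leq K + \sum_r N(m,r)\big(N(m,r)-1\big).
\]
Summing over $m$ and using (\ref{first moment}) and (\ref{second moment}) would give $K^2 \leq 192(K+4)(\log Y)^6$. This is false for large $K$. So we can fix $m \leq U$ for which no such set of primes exists.

Now let $k$ have at most $K$ distinct prime factors. Some $D \in \cD_m$ is blocked by none of them. For each prime $\ell \mid Dm+1$ we have $r(\ell) \nmid k$, and hence $\ell \nmid p^k-1$. The integer $Dm+1$ is semiprimitive because it is a product of elements of $\cL$.
\end{proof}

\section{Proof of Theorem~\ref{main theorem 2}}

Let $K$ be the least integer with $2^K \geq 2x$. Take $L$ and $m$ from Proposition~\ref{key prop}, and put $M := Lm$. For large $x$ we have
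\[
M \leq Y^4 \leq \exp(400\log K\log\log K) \leq H(x).
\]

Let $g = Mn \leq x$ with $p \nmid n$. The integer $2Ln$ is prime to $p$; let $k$ be the order of $p$ modulo $2Ln$. Then $k \leq 2x$, so $k$ has at most $K$ distinct prime factors. By Proposition~\ref{key prop}, there is a divisor $D$ of $L$ such that $e := Dm+1$ is semiprimitive and prime to $p^k-1$.

Put $n' := 2Ln/D$ and $Q := p^k$. Then $n' \mid Q-1$, and $(Q-1)/n'$ is prime to $e$. Corollary~\ref{the family} gives a supersingular curve over $\FF_p$ of genus
\[
\frac{(e-1)n'}{2} = Dm \cdot \frac{Ln}{D} = g.
\]
For the last assertion, of the two largest multiples $Mn \leq x$, at least one has $p \nmid n$. \qed

\section{Further directions}

We end with some questions which our arguments leave open.

\begin{enumerate}
\item Theorem~\ref{classification} makes the set of genera of the supersingular curves $C_A$ completely explicit. For fixed odd $p$, does this set omit infinitely many integers? If so, the node in Theorem~\ref{main theorem 1} cannot be removed using these curves.
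\item Can $H(x)$ in Theorem~\ref{main theorem 2} be replaced by a power of $\log x$? Our proof requires $M$ to have at least $\log x$ divisors, so it can improve only the constant in the exponent.
\item The Prym varieties in Theorem~\ref{main theorem 1} are products as principally polarized abelian varieties. Are there indecomposable supersingular Prym varieties in every large dimension?
\item Some lower bound on $g$ is unavoidable with our curves, because $\mathcal{F}_d$ is ordinary when $p \equiv 1 \bmod d$. Can the condition $g \geq p^C$ be weakened to $g \geq (\log p)^C$?
\end{enumerate}

\end{document}
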